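\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mor}{Mor}

\title[Alpha invariants of Fano manifolds]{Optimal lower bounds for alpha invariants of Fano manifolds}
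\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45 (primary), 14E30, 14M22, 32Q20 (secondary)}

\begin{document}

\begin{abstract}
We show that a Fano manifold of dimension $n$ and pseudoindex greater than $n/2$ has alpha invariant at least $1/(n+1)$, and that neither number can be improved. For pseudoindex greater than $n/(\ell+1)$, with $\ell$ fixed, the smallest alpha invariant has exact order $n^{-\ell}$. We also prove that the minimum over all smooth Fano threefolds is $1/5$. These results come from a sharp bound on the degree of a chain of rational curves joining a log canonical center to an arbitrary point.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\bC$.

Let $X$ be a Fano manifold, that is, a smooth projective variety with $-K_X$ ample. The alpha invariant of $X$ was introduced by Tian \cite{Tia87} in his work on K\"ahler--Einstein metrics. By Demailly's appendix to \cite{CS08}, it can be described in terms of the worst singularities of anticanonical $\bQ$-divisors.

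\begin{defn}
The \emph{alpha invariant} of a Fano manifold $X$ is
\[
\alpha(X)=\inf\{\lct(X,D)\mid 0\le D\sim_\bQ -K_X\},
\]
where $\lct(X,D)$ is the largest $c$ such that $(X,cD)$ is log canonical. The \emph{pseudoindex} $\iota(X)$ is the minimum of $-K_X\cdot C$ over all rational curves $C\subseteq X$.
\end{defn}

How small can $\alpha(X)$ be? For del Pezzo surfaces the minimum is $1/3$ \cite{Che08}. Cheltsov and Shramov \cite{CS08} computed $\alpha(X)$ for many of the 105 families of smooth Fano threefolds, in a number of cases only for a general member. In dimension $n$, the degree bound of Koll\'ar, Miyaoka and Mori \cite{KMM92} and effective base point freeness give an upper bound for $1/\alpha(X)$ that is doubly exponential in $n$. There are also bounds for singular Fano varieties, due to Birkar \cite{Bir21}. The related estimates of Bie, Du and Yu \cite{BDY26} have optimal dependence on the singularities, but leave the dependence on $n$ unspecified.

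A natural benchmark is $\alpha(\bP^n)=1/(n+1)$. When $X$ has Picard number one, Hwang \cite{Hwa07} proved the corresponding bound for local log canonical thresholds outside a subset of codimension two, and at every point if $X$ is homogeneous. The difficulty lies at the special points of $X$, where rational curves of small degree need not be free.

In this article we obtain bounds that hold at every point, and we find the range of pseudoindices in which $\alpha(X)\ge \alpha(\bP^n)$ always holds. The following example shows what can be expected.

\begin{expl}\label{exa:bundle}
Let $X=\bP_{\bP^a}(\cO^{\oplus b}\oplus\cO(k))$, where $a,b\ge1$ and $0\le k\le a$, and put $n=a+b$. Let $F$ be the preimage of a hyperplane and let $E=\bP(\cO^{\oplus b})$. Then
\[
-K_X\sim (a+1+bk)F+(b+1)E,\qquad \iota(X)=\min\{a+1-k,\,b+1\}.
\]
Hence $\alpha(X)\le 1/(a+1+bk)$, which is less than $1/(n+1)$ as soon as $k\ge 2$. For $n\ge4$ we may take $b=\lfloor n/2\rfloor-1$ and $k=a-b\ge2$, and then $\iota(X)=\lfloor n/2\rfloor$. The choice $(a,b,k)=(2,1,2)$ gives a threefold with $\alpha(X)\le 1/5$.
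\end{expl}

So the weakest possible hypothesis on the pseudoindex is $\iota(X)>n/2$. It turns out to be sufficient.

\begin{thm}\label{main:half}
Let $X$ be a Fano manifold of dimension $n$ with $\iota(X)>n/2$. Then $\alpha(X)\ge 1/(n+1)$.
\end{thm}

These manifolds have not been classified, and we make no assumption on their linear systems. If $-K_X$ is highly divisible we can be more precise.

\begin{thm}\label{main:index}
Let $X$ be a Fano manifold of dimension $n\ge2$ with $-K_X\sim rH$, where $H$ is Cartier. Let $D\sim_\bQ H$ be an effective $\bQ$-divisor.
\begin{enumerate}
\item If $r\ge \frac n2+1$, then $(X,D)$ is log canonical. Thus $\alpha(X)\ge 1/r$, with equality if $|H|\ne\emptyset$.
\item If $r>\frac n2+1$, then $(X,D)$ is plt. In particular, every member of $|H|$ is irreducible and has canonical singularities.
\end{enumerate}
\end{thm}

Both ranges are optimal (Example \ref{exa:index}). Theorem \ref{main:half} is the first of a sequence of bounds, in which the exponent of $n$ increases by one each time the pseudoindex passes one of the values $n/2,n/3,\dots$.

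\begin{thm}\label{main:exponent}
Let $\ell\ge2$ be an integer. Every Fano manifold $X$ of dimension $n\ge2$ with $\iota(X)>n/(\ell+1)$ satisfies $\alpha(X)\ge n^{-\ell}$. Conversely, there is a constant $C_\ell$ such that for all large $n$ some such $X$ has $\alpha(X)\le C_\ell\, n^{-\ell}$.
\end{thm}

In dimension three we find the exact minimum, with no hypothesis on $X$. The proof does not use the list of deformation families.

\begin{thm}\label{main:threefold}
Every smooth Fano threefold $X$ satisfies $\alpha(X)\ge 1/5$. Equality holds for $X=\bP_{\bP^2}(\cO\oplus\cO(2))$.
\end{thm}

It is a classical idea to bound the multiplicity of a divisor by intersecting it with a curve that is not contained in its support; see \cite{KMM92} and \cite[V.2]{Kol96}. Fano manifolds are rationally connected \cite{Cam92,KMM92}, so such curves exist through every point, but the known degree bounds are far too large for the theorems above. Our main observation is that the points where a divisor is \emph{most} singular are close to every other point.

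\begin{thm}\label{main:chain}
Let $X$ be a Fano manifold of dimension $n$, and let $\Delta$ be an effective $\bQ$-divisor such that $(X,\Delta)$ is log canonical. Let $Z$ be a log canonical center of $(X,\Delta)$ and let $q\in X\setminus Z$. Then there is an effective integral $1$-cycle $\Gamma$ with rational components, whose support is connected, meets $Z$ and contains $q$, such that
\[
-(K_X+\Delta)\cdot\Gamma\le n.
\]
\end{thm}

The constant $n$ is attained by a hyperplane in $\bP^n$. For the proof we consider maps $\bP^1\to X$ that have prescribed contact at $0$ with a log canonical place over $Z$ and that send $t$ to $q$. When $t$ tends to $0$, a tree $\Gamma$ of rational curves breaks off. We take the limit in a space of tuples of polynomials, which forgets $\Gamma$ but preserves the dimension of the family. The main component of the limit passes through a very general point and inherits most of the contact with $\Delta$. Log canonicity bounds the dimension of such a family, and comparing the two dimensions bounds the degree of $\Gamma$.

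This is a form of Mori's bend-and-break; compare the optimal one-point bound of Jovinelly, Lehmann and Riedl \cite{JLR25}. The space of polynomials is Drinfeld's space of based quasi-maps, see \cite{FM99}. The relation between contact conditions and discrepancies is due to Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{ELM04}. To pass from $\Gamma$ to an irreducible curve we smooth combs as in \cite{KMM92}, keeping track of the number of teeth.

We do not determine the minimum of $\alpha(X)$ over all Fano manifolds of a given dimension $n\ge4$. This is discussed in \S\ref{sec:examples}.

\subsection*{Outline}
\S\ref{sec:prelim} recalls the facts we need on thresholds, rational curves and jets. In \S\ref{sec:chain} we prove Theorem \ref{main:chain}. The lower bounds in Theorems \ref{main:half}, \ref{main:index} and \ref{main:exponent} are deduced from it in \S\ref{sec:pseudoindex}, and Theorem \ref{main:threefold} in \S\ref{sec:threefold}. The examples in \S\ref{sec:examples} show that the bounds are optimal.

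\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
From now on $X$ is a Fano manifold of dimension $n$. The \emph{degree} of a curve, of a $1$-cycle or of a map $\bP^1\to X$ is its anticanonical degree. A \emph{line} is a rational curve of degree one. A map $f\colon\bP^1\to X$ is \emph{free} if it is nonconstant and $f^*T_X$ is globally generated. Projective bundles parametrize one-dimensional quotients.

For singularities of pairs we follow \cite{KM98}. The log discrepancy of a prime divisor $E$ over $X$ is written $A_X(E)$. If $(X,\Delta)$ is log canonical (lc), an \emph{lc center} is the center of a divisor $E$ with $\ord_E\Delta=A_X(E)$.

\subsection{Thresholds and multiplicities}
For an effective $\bQ$-divisor $D$ and a point $x\in X$ we put
\[
\lambda_x(D)=\frac1{\lct_x(X,D)}=\sup_E\frac{\ord_ED}{A_X(E)},
\]
where $E$ runs over the divisors whose center contains $x$. We also put $\lambda(D)=1/\lct(X,D)$. If $D\neq0$, the pair $(X,D/\lambda(D))$ is lc and has an lc center, and $\lambda_x(D)=\lambda(D)$ at every point $x$ of such a center.

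\begin{lem}\label{lem:mult}
Let $D,D'$ be effective $\bQ$-divisors and let $x\in X$.
\begin{enumerate}
\item $\lambda_x(D+D')\le\lambda_x(D)+\lambda_x(D')$.
\item If $\mult_xD\le1$, then $(X,D)$ is canonical near $x$.
\item $\lambda_x(D)\le\mult_xD$, and $\mult_x D\le D\cdot C$ for every irreducible curve $C\not\subseteq\Supp D$ through $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is clear from the definition. For (2) see \cite[3.14.1]{Kol97}, or apply \cite[Lemma 6.1]{Zhu18} to $(1-\epsilon)D$ and let $\epsilon\to0$. The first inequality in (3) follows from (2), and the second is standard.
\end{proof}

\subsection{Rational curves}
We use the following well-known facts.
\begin{enumerate}
\item[(R1)] At a map of degree $d$, the scheme $\Mor(\bP^1,X)$ has dimension at least $d+n$ \cite[II.1.2]{Kol96}. The stack of one-pointed stable maps of genus zero and degree $d$ has dimension at least $d+n-2$ at each point \cite{Beh97}.
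\item[(R2)] Non-free rational curves of bounded degree lie in a proper closed subset of $X$. A free map has degree at least $2$, and at a free map the evaluation morphism $\Mor(\bP^1,X)\to X$, $f\mapsto f(0)$, is smooth \cite[II.3]{Kol96}.
\item[(R3)] Let $f\colon\bP^1\to X$ be birational onto its image, with $f(0)\ne f(\infty)$. Suppose that the space of maps with the same values at $0$ and $\infty$ has dimension at least $2$ at $f$. Then $f_*\bP^1$ is numerically equivalent to a connected cycle of rational curves through $f(0)$ and $f(\infty)$ that is reducible or nonreduced \cite[Proposition 3.2]{Deb01}. In particular, two distinct points lie on only finitely many lines.
\item[(R4)] Any finite subset of $X$ lies on an irreducible rational curve \cite[IV.3.9 and V.2.13]{Kol96}.
\end{enumerate}

\subsection{Jets}
Let $J_mX$ be the smooth variety of maps $\operatorname{Spec}\bC[z]/(z^{m+1})\to X$. The substitutions $z\mapsto tz$ define an action of $\bC^*$ on $J_mX$.

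\begin{lem}\label{lem:jets}
Let $E$ be a prime divisor over $X$ with center $Z$, and let $\Delta$ be an effective $\bQ$-divisor. For $m\gg0$ there is an irreducible closed $\bC^*$-invariant subset $\cJ\subseteq J_mX$ of codimension $A_X(E)$ with the following properties.
\begin{enumerate}
\item $\cJ$ contains a constant jet.
\item If the $m$-jet of $f\colon\bP^1\to X$ at $0$ lies in $\cJ$, then $f(0)\in Z$ and $\ord_0f^*\Delta\ge\ord_E\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a log resolution $W\to X$ such that $E$, the exceptional divisors and the components of $\Delta$ form a simple normal crossing divisor on $W$. Consider the $m$-jets on $W$ that have order one along $E$ and order zero along the other components. Let $\cJ$ be the closure of their image in $J_mX$. By \cite[Theorem 2.1]{ELM04}, it has codimension $A_X(E)$ for $m\gg0$. It is $\bC^*$-invariant, so letting $t\to0$ gives (1).

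Choose a positive integer $b$ such that $b\Delta$ is integral, and take $m\ge b\ord_E\Delta$. Then the conditions in (2) are closed conditions on the $m$-jet. They hold on a dense subset of $\cJ$, hence on $\cJ$.
\end{proof}

\section{Chains of rational curves through log canonical centers}\label{sec:chain}

The following lemma is the only step of the proof that uses log canonicity. It says that, for curves through a very general point, contact of order $s$ with $\Delta$ imposes at least $s$ conditions.

\begin{lem}\label{lem:dimension}
Let $(X,\Delta)$ be lc and let $p\in X$ be a very general point. For every integer $d\ge0$ and every rational number $s\ge0$, the set
\[
\{g\in\Mor(\bP^1,X)\mid \deg g=d,\ g(\infty)=p,\ \ord_0g^*\Delta=s\}
\]
is empty or has dimension at most $d-s$.
\end{lem}

\begin{proof}
Let $\mu\colon W\to X$ be a log resolution of $(X,\Delta)$ and write
\[
K_W=\mu^*K_X+\sum a_iE_i,\qquad \mu^*\Delta=\sum b_iE_i,
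\]
where $\sum E_i$ has simple normal crossings and contains the exceptional locus. We have $a_i\ge0$ because $X$ is smooth, and $b_i\le a_i+1$ because $(X,\Delta)$ is lc.

For each tuple $(m_i)$ of nonnegative integers, consider the locally closed set of maps $h\colon\bP^1\to W$ with $h(\infty)\notin\bigcup E_i$ and $\ord_0h^*E_i=m_i$ for all $i$. These sets have countably many irreducible components $M$ in all. We give them the reduced structure and consider the maps $M\to X$, $h\mapsto\mu(h(\infty))$. A very general point $p$ lies outside $\mu(\bigcup E_i)$, and the fiber of $M\to X$ over $p$ is empty unless $M\to X$ is dominant, in which case it has dimension $\dim M-n$.

Suppose that $M\to X$ is dominant, and let $h\in M$ be general. A tangent vector to $M$ at $h$ is a section $v$ of $h^*T_W$. If $m_i>0$ and $x_i$ is a local equation of $E_i$ at $h(0)$, then $dx_i(v)$ vanishes to order at least $m_i$ at $0$. These differentials $dx_i$ are linearly independent at $h(0)$. Hence $v$ is a section of a subsheaf $\cE\subseteq h^*T_W$ of colength $\sum m_i$.

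By generic smoothness, the sections of $\cE$ generate its fiber at $\infty$. So every summand of $\cE$ has nonnegative degree, and
\[
\dim M-n\le h^0(\cE)-n=\deg\cE=-K_W\cdot h_*\bP^1-\sum m_i.
\]
Since $E_i\cdot h_*\bP^1\ge m_i$, the right-hand side is at most
\[
\deg(\mu\circ h)-\sum(a_i+1)m_i\le\deg(\mu\circ h)-\ord_0(\mu\circ h)^*\Delta.
\]
Every map $g$ with $g(\infty)=p$ lifts to a member of some $M$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:chain}]
Let $E$ be a divisor over $X$ with center $Z$ and $\ord_E\Delta=A_X(E)$. Denote this number by $A$. Let $\cJ\subseteq J_mX$ be given by Lemma \ref{lem:jets}. Fix a point $p\notin\Supp\Delta\cup\{q\}$ as in Lemma \ref{lem:dimension}.

\smallskip
\emph{Step 1. A family of maps.}
Let $x\in Z$ be a point whose constant jet lies in $\cJ$. By (R4) there is a map $\bP^1\to X$ sending $0,1,\infty$ to $x,q,p$. After composing it with $z\mapsto z^{m+1}$, we may assume that its $m$-jet at $0$ is constant. Let $d$ be its degree. Then the set of maps $f$ of degree $d$ such that
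\[
j_mf(0)\in\cJ,\qquad f(1)=q,\qquad f(\infty)=p
\]
is nonempty. Let $V$ be one of its irreducible components. The three conditions define a subvariety of codimension $A+2n$ in the smooth variety $J_mX\times X\times X$. So (R1) gives
\begin{equation}\label{eq:lower}
\dim V\ge d-n-A.
\end{equation}

\smallskip
\emph{Step 2. The limit.}
Embed $X$ in $\bP^N$ by $|-cK_X|$ for some $c>0$, with $p=[1:0:\cdots:0]$. Let $\bA$ be the affine space of tuples $P=(P_0,\dots,P_N)$ of polynomials in $z$, where $P_0$ is monic of degree $cd$ and the other $P_i$ have smaller degree. A map of degree $d$ sending $\infty$ to $p$ is given by a unique such tuple, so we may regard $V$ as a locally closed subset of $\bA$.

For $t\in\bC^*$ put $(t\cdot P)(z)=t^{cd}P(z/t)$. If $P\in V$, the map defined by $t\cdot P$ sends $t$ to $q$, and its $m$-jet at $0$ lies in $\cJ$. Let
\[
\cV=\overline{\{(t\cdot P,t)\mid P\in V,\ t\in\bC^*\}}\subseteq\bA\times\bC.
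\]
This variety is irreducible of dimension $\dim V+1$. Its fiber $\cV_0$ over $t=0$ is nonempty, since $t\cdot P$ tends to $(z^{cd},0,\dots,0)$. Therefore $\dim\cV_0=\dim V$.

Every $P\in\cV_0$ satisfies the equations of $X$. Let $u$ be the monic greatest common divisor of the $P_i$. Then $P/u$ defines a map $g\colon\bP^1\to X$, possibly constant, with $g(\infty)=p$. We attach three numbers to $P$:
\[
d'=\deg g,\qquad s=\ord_0g^*\Delta,\qquad j=\#\{\text{distinct nonzero roots of }u\}.
\]
The tuple $P$ is determined by $g$ and $u$. By Lemma \ref{lem:dimension}, the tuples with given $(d',s,j)$ form a set of dimension at most $d'-s+j$. Only finitely many triples occur, so we can choose $P\in\cV_0$ with
\begin{equation}\label{eq:upper}
\dim V\le d'-s+j.
\end{equation}

\smallskip
\emph{Step 3. The cycle $\Gamma$.}
Choose a smooth curve $B$, a point $o\in B$ and a morphism $B\to\cV$ that sends $o$ to $(P,0)$ and all other points into the set $\{(t\cdot P',t)\mid P'\in V,\ t\neq0\}$. We obtain a rational map $\bP^1\times B\dashrightarrow X$. The polynomials defining it have only finitely many common zeros, namely the points $(w,o)$ with $u(w)=0$. Hence these are exactly its points of indeterminacy.

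Resolve them by a sequence of point blowups $\sigma\colon S\to\bP^1\times B$, and let $\phi\colon S\to X$ be the resulting morphism. Put $F=\bP^1\times\{o\}$ and write
\[
\sigma^*F=F'+\sum_{u(w)=0}R_w,
\]
where $F'$ is the strict transform of $F$ and $R_w$ is an effective divisor with support $\sigma^{-1}(w,o)$. The restriction of $\phi$ to $F'$ is $g$.

Consider the two sections $z=0$ and $z=t(b)$ of $\bP^1\times B\to B$. Both pass through $(0,o)$. The strict transform of the first is mapped into $Z$, and that of the second is mapped to $q$. As $q\notin Z$, the point $(0,o)$ is a point of indeterminacy. We set
\[
\Gamma=\phi_*R_0.
\]
The components of $\Gamma$ are rational, and its support is connected, meets $Z$ and contains $q$.

No $R_w$ is contracted by $\phi$, since otherwise the rational map would be defined at $(w,o)$. As $-K_X$ is ample, each $\phi_*R_w$ has degree at least one. Comparing the special fiber with a general fiber, we find $d\ge d'+\deg\Gamma+j$. Together with \eqref{eq:lower} and \eqref{eq:upper}, this gives
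\begin{equation}\label{eq:degree}
\deg\Gamma+s\le n+A.
\end{equation}

\smallskip
\emph{Step 4. The contact with $\Delta$.}
Since $p\notin\Supp\Delta$, the effective divisor $\phi^*\Delta$ is defined, and it contains neither $F'$ nor a general fiber. Put $\Delta_0=\sigma_*\phi^*\Delta$. By Lemma \ref{lem:jets}(2), the section $z=0$ has coefficient at least $A$ in $\Delta_0$. So the local intersection number $i$ of $\Delta_0$ and $F$ at $(0,o)$ is at least $A$.

The divisor $\phi^*\Delta-\sigma^*\Delta_0$ is $\sigma$-exceptional. Let $\Theta$ be its part over $(0,o)$. Restricting to $F'$ gives $s=i+\Theta\cdot F'$. On the other hand $\Theta\cdot\sigma^*F=0$, so
\[
\Theta\cdot F'=-\Theta\cdot R_0=-\phi^*\Delta\cdot R_0=-\Delta\cdot\Gamma.
\]
Hence $s\ge A-\Delta\cdot\Gamma$. Substituting this in \eqref{eq:degree}, we obtain $-(K_X+\Delta)\cdot\Gamma\le n$.
\end{proof}

We will mostly use the theorem in the following form.

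\begin{cor}\label{cor:chain}
Let $0\le D\sim_\bQ-K_X$ with $\lambda(D)>n+1$, and let $q\notin\Supp D$. Then there is a connected cycle of rational curves of degree at most $n$ that contains $q$ and a point $x$ with $\lambda_x(D)=\lambda(D)$.
\end{cor}

\begin{proof}
Put $\lambda=\lambda(D)$ and apply Theorem \ref{main:chain} to an lc center of $(X,D/\lambda)$. We get
\[
\deg\Gamma\le \frac{n\lambda}{\lambda-1}=n+\frac n{\lambda-1}<n+1,
\]
and $\deg\Gamma$ is an integer.
\end{proof}

\section{Fano manifolds of large pseudoindex}\label{sec:pseudoindex}

In the first two theorems the cycle $\Gamma$ has no room to be reducible.

\begin{proof}[Proof of Theorem \ref{main:half}]
Suppose that $0\le D\sim_\bQ-K_X$ has $\lambda(D)>n+1$. Choose $q\notin\Supp D$, and let $\Gamma$ and $x$ be given by Corollary \ref{cor:chain}. Since $\deg\Gamma\le n<2\iota(X)$, the cycle $\Gamma$ is an irreducible curve. It is not contained in $\Supp D$, so Lemma \ref{lem:mult} gives $\lambda(D)=\lambda_x(D)\le D\cdot\Gamma\le n$. This is a contradiction.
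\end{proof}

\begin{proof}[Proof of Theorem \ref{main:index}]
Let $c=\lct(X,D)$, let $Z$ be any lc center of $(X,cD)$, and choose $q\notin\Supp D$. The cycle given by Theorem \ref{main:chain} satisfies $(r-c)H\cdot\Gamma\le n$. If $r-c>n/2$, then $H\cdot\Gamma=1$, so $\Gamma$ is an irreducible curve. At a point $x\in\Gamma\cap Z$ we then have $\mult_xD\le1$, and $(X,D)$ is canonical near $x$.

Suppose that $r\ge\frac n2+1$ and $c<1$. Then $r-c>n/2$, and the previous paragraph contradicts $\lambda_x(D)=1/c>1$. So $(X,D)$ is lc and $\alpha(X)\ge1/r$. A member of $|H|$ has threshold at most one, which gives the equality in (1).

Suppose that $r>\frac n2+1$ and $(X,D)$ is not plt. Then $c=1$, and we may take $Z$ to be the center of an exceptional divisor of log discrepancy zero for $(X,D)$. Again $r-c>n/2$, so $(X,D)$ is canonical near a point of $Z$, which is impossible. Hence $(X,D)$ is plt.

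Finally, let $D\in|H|$. Then $D$ is normal and klt by \cite[5.50 and 5.51]{KM98}. It is connected because it is ample, and it is canonical because it is Gorenstein.
\end{proof}

For smaller pseudoindex we have to replace a chain by an irreducible curve. Fix an effective $\bQ$-divisor $D\sim_\bQ-K_X$. By (R2) we can choose a dense open set $U\subseteq X\setminus\Supp D$ such that every rational curve of degree at most $(n+1)^n$ meeting $U$ is free. For an irreducible closed subset $S\subseteq X$, let $\delta(S)$ be the least degree of an irreducible rational curve that meets both $S$ and $U$. We write $\delta(x)$ for $\delta(\{x\})$. By Lemma \ref{lem:mult},
\begin{equation}\label{eq:delta}
\lambda_x(D)\le\delta(x).
\end{equation}

The next lemma is a version of the comb smoothing argument of \cite{KMM92}; see also \cite[II.7.9]{Kol96}.

\begin{lem}\label{lem:comb}
Let $M$ be an irreducible component of the space of maps $g\colon\bP^1\to X$ of degree $e>0$ with $g(0)=x$. Let $S$ be the closure of the union of their images. If $\delta(S)\le(n+1)^n$, then
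\[
\delta(x)\le e+(\dim M-e+1)\,\delta(S).
\]
\end{lem}

\begin{proof}
Put $\delta=\delta(S)$ and $k=\dim M-e+1$. By (R1) we have $k\ge1$. A rational curve of degree $\delta$ meeting $S$ and $U$ is free. By (R2), a general point of $S$ therefore lies on a free curve of degree $\delta$ that meets $U$. Take a general $g\in M$ and attach $k$ such curves, the \emph{teeth}, at general points of $\bP^1$. Marking the point $0$, we obtain a stable map of degree $e+k\delta$.

By (R1), the stack of one-pointed stable maps that send the marked point to $x$ has dimension at least $e+k\delta-2$ at this map. Now consider the nearby maps in which all $k$ nodes persist. The marked component depends on $\dim M-2$ parameters. Each tooth contributes one parameter for its point of attachment and, being free, $\delta-2$ more. The total is
\[
\dim M-2+k(\delta-1)=e+k\delta-3.
\]
So some node is smoothed in an arbitrarily small deformation. In such a deformation the marked component has absorbed a tooth, and hence it meets $U$. It passes through $x$ and has degree at most $e+k\delta$.
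\end{proof}

\begin{prop}\label{prop:bound}
Let $n\ge2$ and suppose that $\lambda(D)>n+1$. Then there are integers $e_1,\dots,e_h\ge\iota(X)$, with $e_h\ge2$ and $\sum e_i\le n$, such that
\[
\lambda(D)\le\sum_{i=1}^he_i\prod_{j<i}(n+1-e_j).
\]
\end{prop}

\begin{proof}
Choose $q\in U$ and let $x$ be given by Corollary \ref{cor:chain}. Consider chains of irreducible rational curves $C_1,\dots,C_h$ together with points $x=x_0,x_1,\dots,x_h=q$ such that $x_{i-1},x_i\in C_i$. Choose one of least total degree and, among those, one with $h$ maximal. Put $e_i=\deg C_i$. Then $\sum e_i\le n$, and $e_h\ge2$ because $C_h$ is free.

By minimality $x_{i-1}\ne x_i$. Let $g_i$ be the normalization of $C_i$, with $g_i(0)=x_{i-1}$ and $g_i(\infty)=x_i$. The space of maps with these two values has dimension one at $g_i$. Otherwise (R3) would give a chain of smaller degree, or a longer chain of the same degree.

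We have $\delta(x_{h-1})\le e_h$. We show by descending induction that, for $1\le i<h$,
\begin{equation}\label{eq:step}
\delta(x_{i-1})\le e_i+(n+1-e_i)\,\delta(x_i).
\end{equation}
The cases already established give $\delta(x_i)\le n^{h-i}\le(n+1)^n$. Let $M$ be a component through $g_i$ of the space of maps sending $0$ to $x_{i-1}$, and define $S$ as in Lemma \ref{lem:comb}. If $S$ meets $U$, then $\delta(x_{i-1})\le e_i$.

Otherwise $\dim S\le n-1$. The evaluation $M\to S$ at $\infty$ has a fiber of dimension one at $g_i$, so $\dim M\le n$. Moreover $\delta(S)\le\delta(x_i)$, since $x_i\in S$. Now \eqref{eq:step} follows from Lemma \ref{lem:comb}. Iterating it and using \eqref{eq:delta} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:exponent}]
Let $0\le D\sim_\bQ-K_X$. If $\lambda(D)\le n+1$, then $\lambda(D)\le n^\ell$. Otherwise we apply Proposition \ref{prop:bound}. Since $\iota(X)>n/(\ell+1)$, we have $h\le\ell$, and so
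\[
\lambda(D)\le n^{\ell-1}\sum e_i\le n^\ell.
\]
The manifolds in the second statement are constructed in Example \ref{exa:tower}.
\end{proof}

\section{Fano threefolds}\label{sec:threefold}

In this section $n=3$. Proposition \ref{prop:bound} already gives $\alpha(X)\ge1/7$. To reach $1/5$ we have to look more closely at points that lie on infinitely many lines.

\begin{lem}\label{lem:cone}
Let $S\subseteq X$ be an irreducible surface swept out by an irreducible family of lines through a point $x$. Let $C$ be a general member of the family and put $\gamma=S\cdot C$.
\begin{enumerate}
\item If $\gamma<0$, then either $S\cong\bP^2$ and $\cO_S(S)\cong\cO(-2)$, or $\gamma=-1$ and $\lambda_x(S)=1$.
\item If $\gamma\ge0$, then $\mult_xS\le\gamma+3$.
\item If $\gamma=0$, then $\lambda_x(S)\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
Lines cannot degenerate to reducible or nonreduced cycles. Hence every curve in $S$ is numerically proportional to $C$ in $X$ \cite[II.4.19 and IV.3.13.3]{Kol96}.

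(1) Some extremal ray of $X$ is negative on $S$. Its curves lie in $S$, so it is spanned by $C$, and its contraction maps $S$ to a point. By \cite[Theorem 3.3]{Mor82}, the surface $S$ is either $\bP^2$ with normal bundle $\cO(-1)$ or $\cO(-2)$, or an irreducible quadric with normal bundle $\cO(-1)$. The first of these contains no curve of degree one. A quadric swept out by lines through $x$ is a cone with vertex $x$, and in that case $\gamma=-1$ and $\lambda_x(S)=1$.

(2) Put $\mu=\mult_xS$; we may assume that $\mu\ge2$. Let $\hat S$ be the strict transform of $S$ in the blowup of $X$ at $x$. Let $\rho\colon\tilde S\to\hat S$ be the minimal resolution of its normalization. Then $\rho^*K_{\hat S}-K_{\tilde S}$ is effective. The strict transform $\tilde C$ of $C$ moves on $\tilde S$, so adjunction gives
\[
-K_{\tilde S}\cdot\tilde C\ge-\rho^*K_{\hat S}\cdot\tilde C=1-\gamma+(\mu-2)\mult_xC\ge\mu-1-\gamma.
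\]
If $-K_{\tilde S}\cdot\tilde C\ge3$, then $\tilde C$ moves in a family of rational curves of dimension at least two. Their images in $X$ are lines through $x$, because they have positive degree on the exceptional divisor of the blowup. A general point of $S$ would then lie on infinitely many lines through $x$, contrary to (R3). Hence $\mu-1-\gamma\le2$.

(3) In this case $S$ is nef and $S|_S$ is numerically trivial. By the base point free theorem, $S$ is the support of a fiber of a fibration $X\to\bP^1$ in del Pezzo surfaces. The fibration has a section \cite{GHS03}, so this fiber is reduced. Thus $S$ is an integral Gorenstein surface, and $\omega_S^{-1}=\cO_S(-K_X)$ is ample.

Let $d=K_S^2$. We use the description of such surfaces in \cite{HW81} and \cite[Corollary 4.10]{Rei94}. If $d\le2$, then $S$ is a sextic in $\bP(1,1,2,3)$ or a quartic in $\bP(1,1,1,2)$. It avoids the singular points of the ambient space and its equation is monic of degree two in the last variable, so $\lambda_x(S)\le\mult_xS\le2$.

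If $d\ge3$, then $\omega_S^{-1}$ is very ample. It embeds $S$ as a cone of degree $d$ with vertex $x$, so $d=\mult_xS\le3$ by (2). Thus $S$ is the cone over an integral plane cubic. Such a cubic has log canonical threshold at least $5/6$, and blowing up the vertex shows that the same holds for the cone. So $\lambda_x(S)\le6/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:threefold}]
By Example \ref{exa:bundle} it suffices to prove the inequality. Suppose that $0\le D\sim_\bQ-K_X$ has $\lambda(D)>5$. Define $U$ and $\delta$ as in \S\ref{sec:pseudoindex} and choose $q\in U$. By Corollary \ref{cor:chain}, a connected cycle $\Gamma$ of degree at most $3$ joins $q$ to a point $x$ with $\lambda_x(D)>5$.

Let $C'$ be a component of $\Gamma$ through $q$. It is free, so it has degree at least $2$. It does not contain $x$, by \eqref{eq:delta}. Hence $C'$ has degree $2$, and $\Gamma$ has exactly one other component, which is a line through $x$ meeting $C'$.

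Let $M$ be a component of the space of maps sending $0$ to $x$ that contains a parametrization of this line. Let $S$ be the closure of the locus swept out by $M$. Since $C'$ meets $S$, we have $\delta(S)\le2$. Lines are not free, so $S\cap U=\emptyset$ and $\dim S\le2$. By (R3) we have $\dim M=\dim S+1$. If $S$ is a curve, Lemma \ref{lem:comb} gives $\delta(x)\le1+2\cdot2=5$, contrary to \eqref{eq:delta}.

So $S$ is a surface as in Lemma \ref{lem:cone}, whose notation we keep. Write $D=mS+D'$, where $S$ is not a component of $D'$. The curve $C'$ meets $S$ and is not contained in $S\cup\Supp D$, so $m\le D\cdot C'=2$. The general line $C$ is not contained in $\Supp D'$, so
\[
0\le\lambda_x(D')\le D'\cdot C=1-m\gamma.
\]
By Lemma \ref{lem:mult}(1), it follows that
\begin{equation}\label{eq:three}
\lambda_x(D)\le m\lambda_x(S)+1-m\gamma.
\end{equation}

We now go through the cases of Lemma \ref{lem:cone}.
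\begin{itemize}
\item If $\gamma>0$, then $m\le1/\gamma\le1$, and \eqref{eq:three} gives $\lambda_x(D)\le1+3m\le4$.
\item If $\gamma=0$, or if $\gamma=-1$ and $\lambda_x(S)=1$, then \eqref{eq:three} gives $\lambda_x(D)\le1+2m\le5$.
\item If $S\cong\bP^2$ with normal bundle $\cO(-2)$, then $D'|_S$ has degree $1+2m\le5$. So $(S,\frac15D'|_S)$ is lc. By inversion of adjunction \cite[5.50]{KM98}, the pair $(X,S+\frac15D')$ is lc near $S$. As $\frac15D\le S+\frac15D'$, we get $\lambda_x(D)\le5$.
\end{itemize}
Each case contradicts $\lambda_x(D)>5$.
\end{proof}

\section{Examples and further questions}\label{sec:examples}

We first check that the hypotheses of Theorem \ref{main:index} cannot be weakened.

\begin{expl}\label{exa:index}
Take $(a,b,k)=(r,r-1,1)$ in Example \ref{exa:bundle}, with $r\ge2$. Then $n=2r-1$ and $-K_X\sim r(2F+E)$. The divisor $2F+E$ is not reduced, so Theorem \ref{main:index}(1) fails for $r=(n+1)/2$. This manifold also attains equality in Theorem \ref{main:half}.

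On $\bP^{r-1}\times\bP^{r-1}$ we have $r=\frac n2+1$, and $|H|$ has reducible members. So the inequality in part (2) has to be strict.

Smoothness is needed as well. A quadric of rank three in $\bP^{n+1}$ has canonical Gorenstein singularities and $r=n$, but it has nonreduced hyperplane sections.
\end{expl}

The next example completes the proof of Theorem \ref{main:exponent}. Towers of this kind were used by Debarre \cite{Deb99} to construct Fano manifolds of large degree.

\begin{expl}\label{exa:tower}
Fix positive integers $\iota$ and $a_1,\dots,a_\ell$ with $a_i\ge\iota$, and put $k_i=a_i+1-\iota$. Let $X_1=\bP^{a_1}$, with hyperplane class $H_1$. Define inductively
\[
X_{i+1}=\bP_{X_i}\bigl(\cO^{\oplus a_{i+1}}\oplus\cO(k_iH_i)\bigr),
\]
and let $H_{i+1}$ be its tautological class. Then $X=X_\ell$ has dimension $n=\sum a_i$. The pullbacks of the $H_i$ to $X$ are nef, their sum is ample, and
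\[
-K_X\sim\iota(H_1+\cdots+H_{\ell-1})+(a_\ell+1)H_\ell.
\]
So $X$ is a Fano manifold with $\iota(X)\ge\iota$. Each $H_{i+1}-k_iH_i$ is effective. Substituting repeatedly and reading off the coefficient of $H_1$, we get
\begin{equation}\label{eq:tower}
\frac1{\alpha(X)}\ge\iota\sum_{i=1}^{\ell-1}k_1\cdots k_{i-1}+(a_\ell+1)\,k_1\cdots k_{\ell-1}.
\end{equation}

Now fix $\ell$ and let $n$ be large. Take $\iota=\lfloor n/(\ell+1)\rfloor+1$, and take each $a_i$ within distance one of $n/\ell$. Then $k_i=\frac n{\ell(\ell+1)}+O(1)$, so
\[
\alpha(X)\le\bigl(\ell^\ell(\ell+1)^{\ell-1}+o(1)\bigr)\,n^{-\ell}.
\]
\end{expl}

Let $\alpha_n$ be the infimum of $\alpha(X)$ over all Fano manifolds of dimension $n$. We now know that $\alpha_2=1/3$ and $\alpha_3=1/5$. In dimension four, Proposition \ref{prop:bound} and Example \ref{exa:bundle} with $(a,b,k)=(3,1,3)$ give $1/37\le\alpha_4\le1/7$.

\begin{que}
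Is $\alpha_4=1/7$?
\end{que}

The pattern $1/(2n-1)$ cannot continue beyond that: for $\iota=1$ and $(a_1,a_2,a_3)=(2,2,1)$, inequality \eqref{eq:tower} gives $\alpha_5\le1/11$. Taking almost all $a_i$ equal to $3$ shows that $\alpha_n=O(3^{-n/3})$. Our argument only gives $\alpha_n\ge n^{-n}$ for $n\ge2$.

\begin{que}
Is there a constant $C$ such that $\alpha_n\ge C^{-n}$ for all $n$?
\end{que}

Finally, all our examples with $\alpha(X)<1/(n+1)$ have Picard number at least two. Together with Hwang's theorem and Theorem \ref{main:half}, this leads to the following question.

\begin{que}
Does every Fano manifold of dimension $n$ and Picard number one satisfy $\alpha(X)\ge1/(n+1)$?
\end{que}

\end{document}
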